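# Laughlin's pump in a mobility gap: absolutely continuous Floquet spectrum and quantized charge transport for the random Landau Hamiltonian with a time-dependent Aharonov–Bohm flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider independent electrons in a plane with a constant magnetic field and a random potential, driven by a singular flux tube whose flux grows linearly in time. The Fermi energy lies in the region of localization. We prove that, at every driving rate and almost every quasi-energy, the Hall index equals the net number of scattering channels which carry an electron across the mobility gap with probability one. A non-zero index therefore forces absolutely continuous Floquet spectrum on the whole circle. We also compute the charge which the Fermi sea draws in from infinity. Per flux quantum it tends to the index, both in the adiabatic limit and in the long-time limit.

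## 1. Introduction

Laughlin [La] and Halperin [Ha] explained the integer quantum Hall effect by a thought experiment: a flux quantum driven through a puncture in a disordered sample moves an integer number of electrons. The mathematical form of this argument is due to Bellissard (see [BES]) and to Avron, Seiler and Simon [ASS1]. It is an index comparing two static Fermi projections, and it does not say what the Schrödinger evolution does.

There are two obstacles. The flux tube is so singular that the domain of the Hamiltonian depends on time. Moreover, on a Hall plateau the Fermi energy typically lies in dense point spectrum. Asch, Hradecký and Šťovíček [AHS] overcame the first obstacle and proved an adiabatic theorem in one angular momentum sector without disorder. Here we treat the full disordered model and show that its dynamics realizes the index at every driving rate.

We work in $\mathcal H=L^2(\mathbb R^2)$, with polar coordinates $(r,\theta)$ and $u=e^{i\theta}$. For $B>0$ set
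$$D=-i\nabla-\tfrac B2(-x_2,x_1),\qquad H=D^2+V,\qquad V(x)=\sum_{j\in\mathbb Z^2}\omega_j\,v(x-j).$$
Here $v\in C_0^\infty(\mathbb R^2)$, $v\ge0$ and $v(0)>0$. The $\omega_j$ are independent and identically distributed, with a bounded density of compact support. The Hamiltonian with $s$ flux quanta at the origin is
$$H(s)=(D-s\nabla\theta)^2+V,$$
with the regular (Friedrichs) boundary condition. Thus $H(0)=H$ and $H(s+1)=uH(s)u^*$.

One flux quantum is added in time $\tau>0$, so the propagator should solve $i\partial_sU(s,s_0)=\tau H(s)U(s,s_0)$. Section 3 gives this equation a meaning. The *Floquet operator*
$$F=u^*U(1,0)$$
satisfies $U(n,0)=u^nF^n$ for $n\in\mathbb Z$. We denote its absolutely continuous subspace by $\mathcal H_{ac}$.

We write $\langle x\rangle=1+|x|$, and $\chi_x$ is the indicator of the unit square centred at $x\in\mathbb Z^2$. The trace per unit area is $\mathcal T(A)=\mathbb E\operatorname{Tr}\chi_0A\chi_0$. For orthogonal projections with compact difference,
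$$\operatorname{ind}(p,p')=\dim(\operatorname{Ran}p\cap\operatorname{Ker}p')-\dim(\operatorname{Ker}p\cap\operatorname{Ran}p').$$
This index satisfies $\operatorname{ind}(p,p'')=\operatorname{ind}(p,p')+\operatorname{ind}(p',p'')$ and is constant along norm continuous paths. It equals $\operatorname{Tr}(p-p')$ when $p-p'$ is trace class [ASS2].

Let $\Sigma_{\rm loc}$ be the region of dynamical localization of $H$ [GK2, GKS1]. It is a non-random open set containing the spectral gaps. For instance, for a class of such potentials and large $B$, it contains a given Landau band except for an interval of length $O(B^{-1}\log B)$ [GKS1, Corollary 2.3]. Fix $E\in\Sigma_{\rm loc}$ and let $P=1_{(-\infty,E]}(H)$. We use four known facts.

**(L1)** [GK2, Corollary 3] If $I\subset\Sigma_{\rm loc}$ is a compact interval, then almost surely $\operatorname{Ran}1_I(H)$ has an orthonormal basis of eigenfunctions $\varphi_j$, with eigenvalues $E_j$ and centres $y_j\in\mathbb Z^2$, such that $\|\chi_x\varphi_j\|\le C_\omega\langle y_j\rangle^5e^{-|x-y_j|^{1/2}}$.

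**(L2)** [GK2, Theorem 3] $\mathbb E\|\chi_xP\chi_y\|_{\rm HS}^2\le Ce^{-|x-y|^{1/2}}$.

**(L3)** [GKS1, Section 4] For every $\beta<1$ one has $\mathcal T(1_J(H))\le C_\beta|J|^\beta$, uniformly over intervals $J$ in a bounded set.

**(L4)** [BES, ASS1, GKS2] Almost surely $P-uPu^*$ is compact and
$$\operatorname{ind}(P,uPu^*)=2\pi i\,\mathcal T\big(P[[P,x_1],[P,x_2]]\big)=:\sigma .$$
With our orientation, for $V=0$ the integer $\sigma$ is the number of Landau levels below $E$.

Our main result concerns infinite times and contains no small parameter.

**Theorem 1.** *Almost surely the following holds for every $\tau>0$.*

*(i) If $\psi\in\mathcal H_{ac}$ and $I\subset\Sigma_{\rm loc}$ is compact, then $\|1_I(H)F^n\psi\|\to0$ as $|n|\to\infty$.*

*(ii) The strong limits $P_\pm=\lim_{n\to\pm\infty}F^{-n}PF^n$ exist on $\mathcal H_{ac}$ and are projections commuting with $F$. In a spectral representation of $F$, the difference of their fibres is trace class and*
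$$\operatorname{Tr}\big(P_-(\xi)-P_+(\xi)\big)=\sigma\qquad\text{for Lebesgue almost every quasi-energy }\xi\in[0,2\pi).$$

*(iii) Set*
$$\mathcal M_\uparrow=\Big\{\psi\in\mathcal H_{ac}:\ \lim_{n\to-\infty}\|(1-P)F^n\psi\|=0,\ \lim_{n\to+\infty}\|PF^n\psi\|=0\Big\},$$
*and define $\mathcal M_\downarrow$ by exchanging $P$ and $1-P$. The spectral multiplicities of $F$ in these two subspaces are finite almost everywhere, and $m_\uparrow(\xi)-m_\downarrow(\xi)=\sigma$ for almost every $\xi$.*

By (i), a state in $\mathcal M_\uparrow$ crosses the whole mobility gap containing $E$.

**Corollary 2.** *Almost surely the following holds for every $\tau>0$.*

*(i) The absolutely continuous spectrum of $F$ has multiplicity at least $|\sigma|$ almost everywhere on the unit circle. If $\|V\|_\infty<B$, the multiplicity is infinite.*

*(ii) If $\sigma>0$, there are $\psi_1,\dots,\psi_\sigma\in\mathcal M_\uparrow$ such that the vectors $F^n\psi_a$, $n\in\mathbb Z$, $1\le a\le\sigma$, are orthonormal. They arrive from infinity at least diffusively: as $K\to\infty$, uniformly in $R\ge1$,*
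$$\frac1K\sum_{n=1}^K\|1_{\{r\le R\}}F^{-n}\psi_a\|^2\le\frac{CR^2}{K}+o(1).$$

Each flux quantum shifts these $\sigma$ sequences of states by one step. This is the picture proposed by Laughlin and Halperin, and here it is exact.

The second theorem concerns the Fermi sea $\rho(s)=U(s,0)PU(0,s)$. Let $g\in C_0^\infty(\mathbb R^2)$ be radial and equal to $1$ near the origin, and put $g_R(x)=g(x/R)$.

**Theorem 3.** *There is a non-random continuous function $\gamma$ such that almost surely, for all $\tau>0$ and $s\ge0$, the operator $g_R\rho(s)$ is trace class and*
$$Q_\tau(s):=\lim_{R\to\infty}\operatorname{Tr}g_R\big(\rho(s)-P\big)=\sigma s-\frac1\tau\int_0^{\tau s}\gamma(t)\,dt .$$
*For every $\delta>0$ there is a non-random constant $C_\delta$ with*
$$|Q_\tau(s)-\sigma s|\le C_\delta\,\tau^{-1}(1+\tau s)^\delta .$$

In particular $Q_\tau(1)\to\sigma$ as $\tau\to\infty$, and $Q_\tau(s)/s\to\sigma$ as $s\to\infty$ at every fixed rate. The radius is sent to infinity first, as befits the "charge transported to infinity" of the index theorem. We claim nothing for a fixed disc, which the pumped electrons may leave again. Nor do we claim that the undriven operator $H$ has absolutely continuous spectrum.

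Earlier dynamical derivations of the Hall conductance use other driving fields. Elgart and Schlein [ES] treat a potential step in the presence of a spectral gap. Bouclet, Germinet, Klein and Schenker [BGKS] allow a mobility gap, with a uniform field which tends to zero before the switching rate does. De Roeck, Elgart and Fraas [DEF] treat a potential step of height $\beta$ on the lattice, in a mobility gap, for times $\exp(\beta^{-p})$. For the flux tube, the static spectral flow through a gap is studied in [DS] and the classical motion in [AS].

Asch, Bourget and Joye [ABJ] showed that a unitary operator has absolutely continuous spectrum if it moves some projection by a trace class operator of non-zero trace. Absolutely continuous edge spectrum of half-plane Hamiltonians is proved in [BW] for a spectral gap and in [BY] for a mobility gap. Our system has no edge, and the main task is to produce a projection to which the criterion of [ABJ] applies.

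Away from the origin, a local gauge transformation turns the generator of the dynamics into $\tau H+\theta$. Its commutator with $P$ decays only like $1/r$, which is far from trace class. Two steps of the adiabatic expansion of Nenciu [Ne] would repair this, were it not for the small denominators at the Fermi energy. We show that resonant localized states form finite clusters. Filling or emptying each cluster as a whole opens a local gap of size $r^{-1/4}$, and this suffices. Local gaps also underlie [DEF], although our construction is different. The clusters can be filled in an arbitrary pattern, and this freedom yields part (i) of Theorem 1.

Sections 2 and 3 set up an operator calculus and the propagator. The commutation equation is solved in Section 4, and the almost invariant projection is built in Section 5. Theorems 1 and 3 are proved in Sections 6 and 7, and Section 8 treats nonlinear flux profiles. The Appendix contains an abstract result on unitary operators.

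## 2. Auxiliary estimates of integral operators

In this section and the next we only use that $V$ and its derivatives are bounded.

For $k\ge0$ let $\mathcal A^k$ consist of the operators $A$ on the Schwartz space with a smooth kernel such that
$$|(D'AD'')(x,y)|\le C\langle x\rangle^{-k+\delta}\langle x-y\rangle^{-N}$$
for all $\delta>0$, all $N$ and all monomials $D',D''$ in $D_1,D_2$. The best constants are the seminorms of $\mathcal A^k$. We write $A\equiv A'$ if $A-A'\in\mathcal A^\infty=\bigcap_k\mathcal A^k$, and we put $\alpha_t(A)=e^{-itH}Ae^{itH}$.

**Lemma 4.** *(i) $\mathcal A^k\mathcal A^l\subset\mathcal A^{k+l}$. The space $\mathcal A^k$ is stable under adjoints and under multiplication by $H$. If a smooth function $m(x,y)$ and each of its derivatives is $O(\langle x\rangle^{-l}\langle x-y\rangle^M)$ for some $M$, then multiplying kernels by $m$ maps $\mathcal A^k$ into $\mathcal A^{k+l}$.*

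*(ii) $A\in\mathcal A^k$ if and only if $\|\chi_xH^aAH^b\chi_y\|\le C\langle x\rangle^{-k+\delta}\langle x-y\rangle^{-N}$ for all $a,b,N\in\mathbb N_0$ and $\delta>0$.*

*(iii) Elements of $\mathcal A^k$ are compact if $k>0$ and trace class if $k>2$.*

*(iv) $f(H)\in\mathcal A^0$ for $f\in C_0^\infty(\mathbb R)$. The group $\alpha_t$ acts smoothly on $\mathcal A^k$, and the seminorms of $\alpha_t(A)$ grow at most polynomially in $t$.*

*Proof.* Part (i) follows from $\langle x\rangle\le\langle y\rangle\langle x-y\rangle$ and the Leibniz rule. Part (ii) is interior elliptic regularity in both variables. Its constants are uniform because a magnetic translation changes $H$ only by translating $V$.

Compactness follows from the Schur test. Let $G=(H+\lambda_0)^{-1}$ with $\lambda_0>1+\|V\|_\infty$. By the diamagnetic inequality, $\|G\chi_x\|_{\rm HS}\le C$. Hence for $k>2$ the series
$$A=\sum_{x,y}G\chi_x\,(H+\lambda_0)A(H+\lambda_0)\,\chi_yG$$
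converges in trace norm.

For (iv) we use the estimate [GK1]
$$\|\chi_xf(H)\chi_y\|\le C_N\langle x-y\rangle^{-N}\sum_{m\le N+2}\int|f^{(m)}(\lambda)|\langle\lambda\rangle^{m-1}d\lambda .$$
With (ii) it gives the first claim. It also gives $\|\chi_xe^{-itH}G^{N+3}\chi_y\|\le C_N\langle t\rangle^{N+2}\langle x-y\rangle^{-N}$. The powers of $G^{-1}$ can be absorbed in $A$, so (ii) yields the second claim. ∎

We now give a meaning to $[\theta,A]$ and to $e^{is\theta}Ae^{-is\theta}$. Let $\angle(x,y)\in(-\pi,\pi]$ be the oriented angle from $y$ to $x$. Fix a smooth real symmetric function $\kappa(x,y)$ such that:

- $\kappa=0$ if $\min(|x|,|y|)\le1$ or $|\angle|\ge\pi/2$;
- $\kappa=1$ if $\min(|x|,|y|)\ge2$ and $|\angle|\le\pi/4$;
- $|\partial_x^a\partial_y^b\kappa|\le C\langle x\rangle^{-|a|}\langle y\rangle^{-|b|}$.

Define $\Theta A$ and $A^{[s]}$ by multiplying the kernel of $A$ by $\kappa\angle$ and by $\kappa e^{is\angle}$, respectively.

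**Lemma 5.** *Let $A\in\mathcal A^k$ and $A'\in\mathcal A^0$.*

*(i) $\Theta A\in\mathcal A^{k+1}$, $(\Theta A)^*=-\Theta(A^*)$, and $\Theta(AA')\equiv(\Theta A)A'+A\,\Theta A'$.*

*(ii) $A^{[s]}-A$ is continuous in $s$ with values in $\mathcal A^{k+1}$. Moreover $A^{[0]}\equiv A$ and $A^{[1]}=uA^{[0]}u^*$.*

*(iii) $\partial_sA^{[s]}\equiv i(\Theta A)^{[s]}$ and $[H(s),A^{[s]}]\equiv[H,A]^{[s]}$, where $H(s)$ acts on kernels as a differential expression.*

*Proof.* On the support of $1-\kappa$ we have $\langle x\rangle\le C\langle x-y\rangle$. Terms supported there therefore belong to $\mathcal A^\infty$. The functions $\kappa\angle$ and $\kappa e^{is\angle}-1$ satisfy the condition of Lemma 4(i) with $l=1$.

The function $\vartheta=\kappa\angle$ is antisymmetric. It satisfies $\vartheta(x,y)=\vartheta(x,z)+\vartheta(z,y)$ whenever $|x|\ge4$ and $|x-z|,|z-y|\le|x|/10$. The remaining triples contribute an element of $\mathcal A^\infty$. This proves (i).

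Next, $e^{i\angle(x,y)}=u(x)\overline{u(y)}$, which completes (ii). Finally, on the support of $\kappa$ we have locally $\angle=\theta(x)-\theta(y)$ and $H(s)e^{is\theta}=e^{is\theta}H$. So in (iii) the two sides differ only by terms supported in the support of $1-\kappa$. ∎

## 3. The propagator and a Duhamel formula

In the sector $e^{im\theta}$ the operator $H(s)-V$ equals $h(s-m)$, where
$$h(s)=-\frac1r\partial_rr\partial_r+\frac1{r^2}\Big(s+\frac{Br^2}2\Big)^2 .$$
By [AHS, Section 4] there is a unique strongly continuous propagator *weakly associated* to $\tau h(s)$. This means that its quasi-energy operator $\mathfrak U(-i\partial_s)\mathfrak U^*$ is the closure of $-i\partial_s+\tau h(s)$, where $\mathfrak U$ is multiplication by the propagator from $0$ to $s$.

We take the direct sum over $m$ and add the bounded operator $\tau V$ by the Dyson series. Both operations preserve essential self-adjointness. We obtain the unique propagator $U(s,s_0)$ weakly associated to $\tau H(s)$. By construction $U(s+1,s_0+1)=uU(s,s_0)u^*$, and hence $U(n,0)=u^nF^n$.

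Applying the quasi-energy operator to $\eta(s)f$ with $\eta\in C_0^\infty(\mathbb R)$ gives
$$\partial_sU(0,s)f=i\tau\,U(0,s)H(s)f,\qquad f\in C_0^\infty(\mathbb R^2\setminus\{0\}).\tag{1}$$
No information about invariant domains will be needed.

**Proposition 6.** *Let $Y(s)$ be continuously differentiable in $\mathcal A^0$ and locally bounded in operator norm. Suppose that $Y'+i\tau[H,Y]+i\Theta Y$ is continuous in $\mathcal A^k$ for some $k>2$. Put*
$$\tilde Y(s)=Y(s)^{[s]},\qquad T(s)=\tilde Y'(s)+i\tau[H(s),\tilde Y(s)].$$
*Then $T$ is continuous in trace norm and*
$$U(0,s)\tilde Y(s)U(s,0)-\tilde Y(0)=\int_0^sU(0,s')T(s')U(s',0)\,ds'.\tag{2}$$

*Proof.* By Lemma 5(iii), $T\equiv(Y'+i\tau[H,Y]+i\Theta Y)^{[s]}$, with an error depending continuously on $s$. Lemma 4(iii) gives the first claim.

By (1), formula (2) holds when $\tilde Y$ is replaced by $a(s)|f\rangle\langle f'|$, with $a\in C^1$ and $f,f'\in C_0^\infty(\mathbb R^2\setminus\{0\})$, and $T$ by the corresponding expression. The kernel of $g_R\tilde Y g_R$ is smooth and compactly supported in $(\mathbb R^2\setminus\{0\})^2$. A double Fourier series, multiplied by cutoff functions, writes it as a rapidly convergent sum of such terms.

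Thus (2) holds for $g_R\tilde Yg_R$, with $T$ replaced by $g_RTg_R$ plus two terms containing $[H(s),g_R]$. By the Schur test these two terms have norm $O(R^{\delta-1})$. Let $R\to\infty$. ∎

## 4. Solvability of the commutation equation

Choose $\varepsilon>0$ with $I=[E-3\varepsilon,E+3\varepsilon]\subset\Sigma_{\rm loc}$, and take the basis from (L1). Interpolation with the trivial bound gives, for all $\delta>0$ and $N$,
$$\|\chi_x\varphi_j\|\le C_{\delta,N,\omega}\langle y_j\rangle^\delta\langle x-y_j\rangle^{-N}.\tag{3}$$
For $0<\delta<1$ there is $r_0=r_0(\delta,\omega)\ge1$ such that half the mass of $\varphi_j$ lies within distance $\max(r_0,\langle y_j\rangle^\delta)$ of $y_j$. Also $\operatorname{Tr}\chi_x1_I(H)\chi_x\le C$. Therefore
$$\#\{j:|y_j-y|\le r\}\le Cr^2\qquad\text{for }r\ge\max(r_0,\langle y\rangle^\delta),\tag{4}$$
with a non-random constant $C$.

**Lemma 7.** *The operator $\sum_{j,l}a_{jl}|\varphi_j\rangle\langle\varphi_l|$ belongs to $\mathcal A^k$ if and only if $|a_{jl}|\le C\langle y_j\rangle^{-k+\delta}\langle y_j-y_l\rangle^{-N}$ for all $\delta>0$ and $N$.*

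*Proof.* By (4), each point $y$ is the centre of $O(\langle y\rangle^\delta)$ eigenfunctions. Their eigenvalues are bounded. Both implications now follow from (3) and Lemma 4(ii). ∎

Put $L_y=\langle y\rangle^{1/32}$. Two indices $j,l$ are *linked* if
$$|y_j-y_l|\le L\quad\text{and}\quad|E_j-E_l|\le L^{-8}$$
hold for $L=L_{y_j}$ or for $L=L_{y_l}$. A *cluster* is a connected component of the resulting graph. Its *width* is the diameter of its set of eigenvalues.

**Lemma 8.** *Almost surely every cluster is finite, and for each $\eta>0$ only finitely many clusters have width at least $\eta$.*

*Proof.* All constants here are non-random, although how large $|y|$ must be depends on $\omega$.

*(i)* Let $y\in\mathbb Z^2$, let $L=L_y$, and let $\mathfrak B$ be the disc of radius $900L$ about $y$. For large $|y|$, a link with one end centred in $\mathfrak B$ has length at most $2L$ and changes the eigenvalue by at most $CL^{-8}$. By (4), at most $CL^2$ indices are centred in $\mathfrak B$. After erasing loops, we see that the eigenvalue varies by at most $CL^{-6}$ along any chain of links inside $\mathfrak B$.

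It therefore suffices to show that almost surely, for all large $|y|$, no chain starting at $y$ leaves $\mathfrak B$.

*(ii)* A chain which leaves $\mathfrak B$ first visits each of the annuli
$$10mL\le|z-y|\le(10m+2)L,\qquad m=1,\dots,80.$$
This gives centres $z_1,\dots,z_{80}\in\mathfrak B$ at mutual distance at least $8L$. The corresponding eigenvalues lie within $CL^{-6}$ of one point $e\in L^{-6}\mathbb Z$, and $\operatorname{dist}(e,I)\le1$.

Cut off each of these eigenfunctions smoothly between distances $L$ and $2L$ from its centre. By (L1) and elliptic regularity, the error is smaller than any power of $L$. Hence, with a suitable constant $C_1$, the following event occurs for $z=z_1,\dots,z_{80}$:

$\mathcal E(z,e)$: there is a unit vector $f\in C_0^\infty$, supported within distance $2L$ of $z$, such that $\|(H-e)f\|<C_1L^{-6}$.

*(iii)* Let $J=[e-2C_1L^{-6},e+2C_1L^{-6}]$. On $\mathcal E(z,e)$ we have $\|1_J(H)f\|^2\ge3/4$. So the trace of $1_J(H)$ over the disc of radius $2L$ about $z$ is at least $3/4$. Markov's inequality and (L3) with $\beta=5/6$ give
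$$\mathbb P(\mathcal E(z,e))\le CL^2L^{-5}=CL^{-3}.$$
This event depends only on $V$ in that disc, so for large $L$ the eighty events are independent. Summing over $e$ and the $z_m$, the probability that such a configuration exists is at most
$$CL^6(CL^2)^{80}(CL^{-3})^{80}=C'\langle y\rangle^{-74/32}.$$
This is summable over $\mathbb Z^2$, and the Borel–Cantelli lemma concludes the proof. ∎

From here to the end of Section 6 we fix $\omega$ such that (L1), (L4) and the conclusion of Lemma 8 hold.

Let $\mathcal C$ be the set of clusters of width less than $\varepsilon$ which have an eigenvalue in $[E-\varepsilon,E+\varepsilon]$. For $c\in\mathcal C$ and an arbitrary subset $\mathcal S\subset\mathcal C$ put
$$Z_c=\sum_{j\in c}|\varphi_j\rangle\langle\varphi_j|,\qquad Z_{\mathcal S}=\sum_{c\in\mathcal S}Z_c,\qquad P_{\mathcal S}=P(1-Z_{\mathcal C})+Z_{\mathcal S}.$$
The projection $P_{\mathcal S}$ commutes with $H$. It equals $1$ below $E-2\varepsilon$ and $0$ above $E+2\varepsilon$. Both $P_{\mathcal S}$ and $P$ have the form $f(H)+\sum_jb_j|\varphi_j\rangle\langle\varphi_j|$ with $f\in C_0^\infty$ and bounded $b_j$. Hence both belong to $\mathcal A^0$.

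Write $p=P_{\mathcal S}$ and $q=1-p$, and let
$$A^{\rm od}=pAq+qAp,\qquad A^{\rm d}=A-A^{\rm od}.$$
We say that $p$ *separates* $j$ and $l$ if exactly one of $\varphi_j,\varphi_l$ lies in $\operatorname{Ran}p$.

Only finitely many linked pairs are separated. Indeed, the cluster of such a pair cannot belong to $\mathcal C$. So $p$ agrees with $P$ on it, and its eigenvalues straddle $E$. Its width must then be at least $\varepsilon$, and Lemma 8 applies.

**Lemma 9.** *Let $k\ge1$ and let $A\in\mathcal A^k$ satisfy $A=A^{\rm od}=-A^*$. Then there is $Y\in\mathcal A^{k-1/4}$ with $Y=Y^{\rm od}=Y^*$ and $[H,Y]\equiv A$.*

*Proof.* *(i)* We first remove the large energy differences by a filter, as in [HW]. Take $f\in C_0^\infty((-\varepsilon,\varepsilon))$ equal to $1$ near $0$, and write
$$f(\lambda)=\int w_0(t)e^{-it\lambda}dt,\qquad\frac{1-f(\lambda)}\lambda=\int w_1(t)e^{-it\lambda}dt .$$
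Both left sides have all their derivatives in $L^2$. Hence $\langle t\rangle^Nw_0$ and $\langle t\rangle^Nw_1$ are integrable for all $N$. By Lemma 4(iv), the operators
$$A'=\int w_0(t)\alpha_t(A)\,dt,\qquad Y_0=\int w_1(t)\alpha_t(A)\,dt$$
belong to $\mathcal A^k$. They are off-diagonal.

Moreover $[H,Y_0]=A-A'$, and $1_J(H)A'1_{J'}(H)=0$ whenever $\operatorname{dist}(J,J')\ge\varepsilon$. For $A\in\mathcal A^\infty$ both statements follow from the functional calculus of $[H,\cdot\,]$ on Hilbert–Schmidt operators. The general case follows because $g_RAg_R\to A$ in $\mathcal A^k$.

*(ii)* The range of $p$ lies below the energy $E+2\varepsilon$, and the range of $q$ lies above $E-2\varepsilon$. Consequently $A'=1_I(H)A'1_I(H)$. Thus $A'=\sum a_{jl}|\varphi_j\rangle\langle\varphi_l|$, where only separated pairs occur. Set
$$Y_1=\sum\frac{a_{jl}}{E_j-E_l}\,|\varphi_j\rangle\langle\varphi_l|,$$
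the sum being over the pairs which are not linked and satisfy $|y_j-y_l|\le L_{y_j}$. For these pairs $|E_j-E_l|>\langle y_j\rangle^{-1/4}$. Lemma 7 gives $Y_1\in\mathcal A^{k-1/4}$.

The omitted terms are of two kinds. Finitely many come from linked pairs. The others have $|y_j-y_l|>\langle y_j\rangle^{1/32}$, and by Lemma 7 they sum to an element of $\mathcal A^\infty$. Hence $[H,Y_1]\equiv A'$. Since $A^*=-A$, the self-adjoint part of $Y_0+Y_1$ solves the equation. ∎

## 5. An almost invariant projection

**Proposition 10.** *For every $\mathcal S\subset\mathcal C$ and every $\tau>0$ there is an orthogonal projection $\Pi_{\mathcal S}$ such that $\Pi_{\mathcal S}-P_{\mathcal S}$ is compact, $F\Pi_{\mathcal S}F^*-\Pi_{\mathcal S}$ is trace class, and*
$$\operatorname{Tr}\big(F\Pi_{\mathcal S}F^*-\Pi_{\mathcal S}\big)=\sigma .$$

*Proof.* *(i) Construction.* The identity $p^2=p$ and Lemma 5(i) give $\Theta p\equiv(\Theta p)^{\rm od}$. By Lemma 9 there are self-adjoint off-diagonal operators $X_1\in\mathcal A^{3/4}$ and $Y\in\mathcal A^{3/2}$ such that
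$$\tau[H,X_1]\equiv-\Theta p,\qquad\tau[H,Y]\equiv-(\Theta X_1)^{\rm od}.$$
Put
$$X_2=(q-p)X_1^2+Y\in\mathcal A^{3/2},\qquad X=p+X_1+X_2 .$$
The operator $X$ is bounded, and it is self-adjoint because $X_1^2$ commutes with $p$. We have $pX_1+X_1p=X_1$ and $pX_2+X_2p-X_2=-X_1^2$. Therefore
$$X^2-X=X_1X_2+X_2X_1+X_2^2\in\mathcal A^{9/4}.\tag{5}$$

Applying $\Theta$ to $X_1=pX_1+X_1p$ gives
$$(q-p)(\Theta X_1)^{\rm d}\equiv(\Theta p)X_1+X_1\Theta p .$$
On the other hand,
$$\tau[H,(q-p)X_1^2]\equiv-(q-p)\big((\Theta p)X_1+X_1\Theta p\big).$$
Since $(q-p)^2=1$, it follows that $\tau[H,X_2]\equiv-\Theta X_1$. Hence
$$\tau[H,X]+\Theta X\equiv\Theta X_2\in\mathcal A^{5/2}.\tag{6}$$

Define $\Pi=1_{(1/2,\infty)}(X)$. Then $|\Pi-X|\le2|X^2-X|$, so $\Pi-X$ is trace class by (5). In particular $\Pi-p$ is compact and $\Pi-X^{[0]}$ is trace class.

*(ii) The trace class property.* By (6), Proposition 6 applies to the constant family $X$. So
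$$C(s)=U(0,s)X^{[s]}U(s,0)-X^{[0]}$$
is trace class and continuous in $s$. Since $X^{[1]}=uX^{[0]}u^*$, we have $C(1)=F^*X^{[0]}F-X^{[0]}$. Hence $F\Pi F^*-\Pi$ is trace class.

*(iii) The trace is an index.* Consider
$$\Pi(s)=U(s,0)\Pi\,U(0,s)=X^{[s]}+U(s,0)\big(\Pi-X^{[0]}-C(s)\big)U(0,s).$$
The bracket is compact and norm continuous, and $U$ is strongly continuous. With Lemma 5(ii) this shows that $\Pi(s)$ is norm continuous and that $\Pi(s)-\Pi$ is compact. Thus $\operatorname{ind}(\Pi(1),\Pi)=0$.

By the same lemma, $\Pi-u\Pi u^*$ is compact. Conjugating by $u$ and using additivity, we obtain
$$\operatorname{Tr}(F\Pi F^*-\Pi)=\operatorname{ind}\big(\Pi(1),u\Pi u^*\big)=\operatorname{ind}(\Pi,u\Pi u^*)=\operatorname{ind}(p,upu^*).$$

*(iv) Localized states carry no index.* The last number is minus the Fredholm index of $pup$ on $\operatorname{Ran}p$. It is additive under orthogonal sums of projections which commute with $u$ modulo compact operators.

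Both $p$ and $P$ are orthogonal sums of $P_\emptyset$ and a projection of the form $Z=\sum_{j\in\mathcal J}|\varphi_j\rangle\langle\varphi_j|$. With $u(0):=1$ we have $|u(x)-u(y_j)|\le C\langle x-y_j\rangle/\langle y_j\rangle$. By (3) and (4), the blocks $\chi_x(\cdot)\chi_y$ of
$$uZ-\sum_{j\in\mathcal J}u(y_j)|\varphi_j\rangle\langle\varphi_j|$$
are compact and have norm $O(\langle x\rangle^{\delta-1}\langle x-y\rangle^{-N})$. So this operator is compact, and the same holds with $u^*$ in place of $u$.

Hence $[u,Z]$ is compact, and $ZuZ$ is a compact perturbation of a unitary operator on $\operatorname{Ran}Z$. Its index vanishes. We conclude that $\operatorname{ind}(p,upu^*)=\operatorname{ind}(P,uPu^*)=\sigma$. ∎

## 6. Proof of the theorem on the Floquet operator

*Proof of Theorem 1.* *(i)* Let $\psi\in\mathcal H_{ac}$. Then $F^n\psi\to0$ weakly as $|n|\to\infty$, so compact operators annihilate $F^n\psi$ in the limit. For every $\mathcal S\subset\mathcal C$,
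$$Z_{\mathcal S}=P_{\mathcal S}-P_\emptyset=\Pi_{\mathcal S}-\Pi_\emptyset+\text{compact}.$$
By Propositions 10 and A.1, the quantity
$$\langle F^n\psi,Z_{\mathcal S}F^n\psi\rangle=\sum_{c\in\mathcal S}a_n(c),\qquad a_n(c)=\|Z_cF^n\psi\|^2,$$
therefore converges as $n\to+\infty$.

The sequence $a_n$ is bounded in $\ell^1(\mathcal C)$, and $\mathcal S$ is arbitrary. So $a_n$ is weakly Cauchy in $\ell^1(\mathcal C)$, and by Schur's theorem it converges in norm. Each coordinate tends to zero, because $Z_c$ has finite rank. The same argument applies as $n\to-\infty$. Thus
$$\|Z_{\mathcal C}F^n\psi\|\to0\qquad\text{as }|n|\to\infty.\tag{7}$$
By Lemma 8, $1_{[E-\varepsilon,E+\varepsilon]}(H)$ is dominated by $Z_{\mathcal C}$ plus a projection of finite rank. Countably many such windows, with varying $E$, cover $\Sigma_{\rm loc}$ by their interiors. This proves (i).

*(ii)* We have $0\le P-P_\emptyset\le Z_{\mathcal C}$. By (7), $\|(P-\Pi_\emptyset)F^n\psi\|\to0$ for $\psi\in\mathcal H_{ac}$. So $P_\pm$ exist and coincide with the asymptotic projections of $\Pi_\emptyset$. Now apply Propositions 10 and A.1.

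*(iii)* Within $\mathcal H_{ac}$ we have $\mathcal M_\uparrow=\operatorname{Ran}P_-\cap\operatorname{Ker}P_+$ and $\mathcal M_\downarrow=\operatorname{Ker}P_-\cap\operatorname{Ran}P_+$. These intersections decompose fibrewise. By (ii) their fibres have finite dimension, and
$$m_\uparrow(\xi)-m_\downarrow(\xi)=\operatorname{ind}\big(P_-(\xi),P_+(\xi)\big)=\sigma .\qquad∎$$

*Proof of Corollary 2.* The multiplicity bound follows from Theorem 1(iii). If $\|V\|_\infty<B$, then for every $\nu\in\mathbb N$ the energy $2\nu B$ stays in a spectral gap while $V$ is switched off. By norm continuity its index is $\nu$, so the multiplicity is infinite.

If $\sigma>0$, choose $\sigma$ measurable sections of $\mathcal M_\uparrow$ which are orthonormal in almost every fibre, the underlying measure being $d\xi/2\pi$. The resulting vectors $F^n\psi_a$ are orthonormal. Bessel's inequality gives
$$\sum_n\|1_{\{r\le R\}}PF^n\psi_a\|^2\le\|1_{\{r\le R\}}P\|_{\rm HS}^2\le CR^2 .$$
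Since $\|(1-P)F^{-n}\psi_a\|\to0$ as $n\to+\infty$, the last claim follows. ∎

*Remark.* If $E$ lies in a spectral gap, no randomness is needed. Parts (ii) and (iii) of Theorem 1 then hold, with $\sigma=\operatorname{ind}(P,uPu^*)$, for every real potential which is bounded together with its derivatives. The proof is the same, with an empty family $\{\varphi_j\}$.

## 7. Proof of the transport formula

We put $d_a=[P,x_a]$ for $a=1,2$. These operators belong to $\mathcal A^0$ and are off-diagonal with respect to $P$. The function in Theorem 3 will be
$$\gamma(t)=i\pi\,\mathcal T\big([P,d_1]\,\alpha_t(d_2)-[P,d_2]\,\alpha_t(d_1)\big).\tag{8}$$

*(i) An approximate solution.* Define
$$Y_1(s)=-i\int_0^s\alpha_{\tau(s-s')}(\Theta P)\,ds',\qquad Y_2(s)=-i\int_0^s\alpha_{\tau(s-s')}\big(\Theta Y_1(s')\big)\,ds'.\tag{9}$$
Then $Y_1\in\mathcal A^1$ and $Y_2\in\mathcal A^2$. The sum $Y=P+Y_1+Y_2$ satisfies
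$$Y'+i\tau[H,Y]+i\Theta Y=i\Theta Y_2\in\mathcal A^3 .$$
By Proposition 6, $\rho(s)-\tilde Y(s)$ is trace class and
$$\operatorname{Tr}\big(\rho(s)-\tilde Y(s)\big)=\operatorname{Tr}\big(P-\tilde Y(0)\big)-\int_0^s\operatorname{Tr}T(s')\,ds'.$$
Since $g_R\tilde Y(s)\in\mathcal A^\infty$, the operator $g_R\rho(s)$ is trace class.

*(ii) Reduction to a current.* As $g_R\to1$ strongly, the last identity gives
$$\operatorname{Tr}g_R(\rho(s)-P)=\int_0^s\operatorname{Tr}g_R(\tilde Y'-T)\,ds'+o(1)=i\tau\int_0^s\operatorname{Tr}\big([H(s'),g_R]\,\tilde Y(s')\big)ds'+o(1).$$
For large $R$ we have $\kappa=1$ near the diagonal over the support of $\nabla g_R$. The gauge factors cancel there, so the trace under the integral equals $\operatorname{Tr}([H,g_R]Y(s'))$.

The term $P$ contributes nothing, since it commutes with $H$. The coefficients of $[H,g_R]$ are $O(R^{-1})$ and are supported where $|x|\asymp R$, so $Y_2$ contributes $O(R^{\delta-1})$. The term $Y_1$ gives
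$$i\tau\operatorname{Tr}([H,g_R]Y_1)=\operatorname{Tr}g_R\big(Y_1'+i\Theta P\big)=i\operatorname{Tr}g_R\big(\Theta P-\alpha_{\tau s'}(\Theta P)\big).$$

We have $\Theta P\equiv[P,[P,\Theta P]]$. If $A$ is trace class, then $\operatorname{Tr}g_R(A-\alpha_t(A))\to0$ boundedly in $t$. Moving the commutators onto $g_R$, we obtain
$$\operatorname{Tr}g_R(\rho(s)-P)=\int_0^s\big(\gamma_R(0)-\gamma_R(\tau s')\big)ds'+o(1),\tag{10}$$
where
$$\gamma_R(t)=i\operatorname{Tr}\big([P,[P,g_R]]\,\alpha_t(\Theta P)\big).$$

*(iii) The limit of $\gamma_R$.* Uniformly in $R\ge1$, the derivatives of $g_R$ of order $m\ge1$ are $O(R^{-1/2}\langle x\rangle^{1/2-m})$. Taylor's formula for the kernels gives
$$[P,[P,g_R]]=\sum_a(\partial_ag_R)[P,d_a]+R^{-1/2}A_R,$$
where $A_R$ is bounded in $\mathcal A^{3/2}$.

Let $b$ be a smooth vector field equal to $\nabla\theta$ for $|x|\ge1$. In the same way, $\Theta P+\sum_ab_ad_a\in\mathcal A^2$, and the commutator of $b_a$ with an element of $\mathcal A^0$ lies in $\mathcal A^2$. Also
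$$\alpha_t(b_ad_a)-b_a\alpha_t(d_a)=-i\int_0^t\alpha_{t-t'}\big([H,b_a]\,\alpha_{t'}(d_a)\big)dt'\in\mathcal A^2 .$$
In the product defining $\gamma_R$, all error terms are thus $R^{-1/2}$ times a bounded family in $\mathcal A^{5/2}$. Locally uniformly in $t$,
$$\gamma_R(t)=-i\sum_{a,a'}\int\partial_ag_R(x)\,\partial_{a'}\theta(x)\,m_{aa'}(t,x)\,dx+O(R^{-1/2}),$$
where $m_{aa'}(t,x)=\big([P,d_a]\alpha_t(d_{a'})\big)(x,x)$.

The random fields $m_{aa'}(t,\cdot)$ are stationary under $\mathbb Z^2$. By (L2) and $\|\chi_xP\chi_y\|\le1$, every moment of $\|\chi_xP\chi_y\|$ decays faster than any power of $|x-y|$. Write $P=f(H)Pf(H)$ with $f\in C_0^\infty$, and use the estimates in the proof of Lemma 4. This shows that $m_{aa'}$ and $\partial_tm_{aa'}$ have integrable suprema over bounded sets of $(t,x)$. It also shows that $\mathcal T((d_ad_a^*)^m)<\infty$ for all $m$.

The weight $\partial_ag_R\,\partial_{a'}\theta$ has the form $R^{-2}w(x/R)$ with $w\in C_0^\infty$. Its integral is $-\pi$ for $(a,a')=(1,2)$, it is $\pi$ for $(2,1)$, and it vanishes otherwise. The ergodic theorem therefore gives $\gamma_R(t)\to\gamma(t)$ almost surely for all rational $t$. Applied to the supremum of $|\partial_tm_{aa'}|$, it gives equicontinuity. So almost surely the convergence is locally uniform in $t$.

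Since $[P,d_a]=(2P-1)d_a$ and $\mathcal T([d_1,d_2])=0$, formula (8) and (L4) give
$$\gamma(0)=2\pi i\,\mathcal T(P[d_1,d_2])=\sigma .$$
Together with (10) this proves the formula for $Q_\tau(s)$.

*(iv) The error bound.* We use the Hilbert space of covariant operators with norm $\|A\|_{\mathcal T}=\mathcal T(A^*A)^{1/2}$; see [BGKS]. On it $\alpha_t=e^{-it\mathcal L}$, where $\mathcal L$ is the difference of the commuting left and right multiplications by $H$. Thus $\gamma(t)=\int e^{-it\lambda}\mu(d\lambda)$ for a finite complex measure $\mu$, and
$$|\mu|([-\eta,\eta])\le2\pi\max_a\|1_{[-\eta,\eta]}(\mathcal L)d_a\|_{\mathcal T}^2 .$$

The operator $d_a$ only connects energies on opposite sides of $E$. If two such energies differ by at most $\eta$, both lie in $J=[E-\eta,E+\eta]$. Hölder's inequality for the trace $\mathcal T$ now gives
$$\|1_{[-\eta,\eta]}(\mathcal L)d_a\|_{\mathcal T}^2\le\mathcal T\big(1_J(H)d_ad_a^*\big)\le\mathcal T(1_J(H))^{1-1/m}\,\mathcal T\big((d_ad_a^*)^m\big)^{1/m}.$$
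By (L3), $|\mu|([-\eta,\eta])\le C_\delta\eta^{1-\delta}$ for $0<\delta<1$ and $\eta\le1$. A dyadic decomposition yields, for $t\ge0$,
$$\Big|\int_0^t\gamma(t')\,dt'\Big|\le\int\min\Big(t,\frac2{|\lambda|}\Big)\,|\mu|(d\lambda)\le C_\delta(1+t)^\delta .\tag{11}$$
Theorem 3 is proved. ∎

## 8. Nonlinear flux profiles

Theorem 3 does not depend on the flux being linear in time.

**Proposition 11.** *Let $\zeta\in C^2(\mathbb R)$ satisfy $\zeta'>0$ and $\zeta(0)=0$, and let the dynamics be generated by $\tau H(\zeta(s))$. Then almost surely, for all $\tau>0$ and $s\ge0$,*
$$Q_\tau(s)=\sigma\zeta(s)-\int_0^s\zeta'(s')\,\gamma\big(\tau(s-s')\big)\,ds',$$
*and*
$$|Q_\tau(s)-\sigma\zeta(s)|\le\frac{C_\delta(1+\tau s)^\delta}\tau\Big(\zeta'(0)+\int_0^s|\zeta''(s')|\,ds'\Big).$$

*Proof.* Only a bounded time interval matters, so we may assume that $\zeta$ is onto. After a shift of time, [AHS, Section 6] provides the propagator of $\tau h(\zeta(s)-m)$ in each sector. Section 3 then applies, with $\tilde Y=Y^{[\zeta(s)]}$ and with $\zeta'\Theta$ in place of $\Theta$.

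Insert the factor $\zeta'(s')$ in both integrals in (9). Step (ii) of Section 7 leads to the integrand $\operatorname{Tr}g_R(Y_1'+i\zeta'\Theta P)$. Its integral over $[0,s]$ is
$$\zeta(s)\gamma_R(0)-\int_0^s\zeta'(s')\,\gamma_R(\tau(s-s'))\,ds'+o(1).$$
Step (iii) gives the formula. The bound follows from one integration by parts and (11). ∎

## Appendix. Asymptotic projections of a unitary operator

The following statement is independent of the model. Step (i) of its proof is the extraction of a bilateral shift from [ABJ, Theorem 2.1], which we reproduce in the form we need.

We use the theorem of Birman and Krein [BK]. If two unitary operators $F$ and $\hat F$ differ by a trace class operator, the wave operators
$$\Omega_\pm=\operatorname*{s-lim}_{n\to\pm\infty}F^{-n}\hat F^nP_{ac}(\hat F)$$
exist and are complete. Moreover the fibres of $S=\Omega_+^*\Omega_-$ differ from the identity by a trace class operator almost everywhere.

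**Proposition A.1.** *Let $F$ be a unitary operator and $\Pi$ an orthogonal projection in a separable Hilbert space. Suppose that $F\Pi F^*-\Pi$ is trace class with trace $\sigma$. Then*
$$\Pi_\pm=\operatorname*{s-lim}_{n\to\pm\infty}F^{-n}\Pi F^nP_{ac}(F)$$
*exist and are projections commuting with $F$. For Lebesgue almost every $\xi$, the operator $\Pi_-(\xi)-\Pi_+(\xi)$ is trace class with trace $\sigma$.*

*Proof.* *(i)* Replacing $\Pi$ by $1-\Pi$ if necessary, we assume $\sigma\ge0$. Since $\sigma=\operatorname{ind}(F\Pi F^*,\Pi)$, there is a projection $\Lambda\le1-\Pi$ of rank $\sigma$. The projections $p=F\Pi F^*$ and $p'=\Pi+\Lambda$ have trace class difference and index zero.

The operator $W_0=p'p+(1-p')(1-p)$ satisfies $W_0p=p'W_0$ and
$$W_0^*W_0=W_0W_0^*=1-(p-p')^2,$$
and $W_0-1$ is trace class. Its kernel is the sum of $\operatorname{Ran}p\cap\operatorname{Ker}p'$ and $\operatorname{Ker}p\cap\operatorname{Ran}p'$, which have the same finite dimension. Let $W$ exchange these two spaces unitarily, and let $W=W_0|W_0|^{-1}$ on their orthogonal complement. Then $W$ is unitary, $W-1$ is trace class, and $\hat F=WF$ satisfies
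$$\hat F\Pi\hat F^*=\Pi+\Lambda .$$

*(ii)* The projections $\hat F^n\Pi\hat F^{-n}$ increase with $n$, and their increments $\hat F^n\Lambda\hat F^{-n}$ are mutually orthogonal. Hence the strong limits $\hat\Pi_\pm=\lim_{n\to\pm\infty}\hat F^{-n}\Pi\hat F^n$ exist and commute with $\hat F$, and
$$\hat\Pi_--\hat\Pi_+=\sum_{n\in\mathbb Z}\hat F^n\Lambda\hat F^{-n}.$$
On the range of this projection $\hat F$ is a bilateral shift of multiplicity $\sigma$. So $\hat\Pi_-(\xi)-\hat\Pi_+(\xi)$ is a projection of rank $\sigma$ for almost every $\xi$.

*(iii)* By completeness of the wave operators, the limits $\Pi_\pm$ exist and equal $\Omega_\pm\hat\Pi_\pm\Omega_\pm^*$. On the absolutely continuous subspace of $\hat F$ we therefore have
$$\Omega_+^*(\Pi_--\Pi_+)\Omega_+=\big(S\hat\Pi_-S^*-\hat\Pi_-\big)+\big(\hat\Pi_--\hat\Pi_+\big).$$
For almost every $\xi$, the operator $S(\xi)$ is unitary and $S(\xi)-1$ is trace class. The fibre of the first bracket is then trace class with trace zero. The fibre of the second has trace $\sigma$. ∎
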